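\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{Asymptotics for a mean-field equation of higher order\\ without a bound on the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.}}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study sequences of solutions to $(-\Delta)^mu=\lambda Ve^{2mu}$ with Dirichlet conditions on a smooth bounded domain of $\R{2m}$, making no assumption on the mass $\rho=\lambda\int Ve^{2mu}dx$. For positive Lipschitz weights $V$ we prove a trichotomy which contains the quantization theorem of Martinazzi and Petrache, and the estimate
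$$\rho\leq C\big(1+\log^+(1/\lambda)\big)^{2-\frac1m},$$
whose exponent is optimal. If $\lambda$ stays away from $0$, all solutions are uniformly bounded, even for H\"older weights of exponent $\beta>\frac12$. This is false for $\beta=\frac12$.
\end{abstract}

\section{Introduction}

Fix an integer $m\geq1$ and a smooth bounded domain $\Omega\subset\R{2m}$. For numbers $\rho_k>0$ and weights $V_k>0$ we are concerned with the mean-field equation
\begin{equation}\label{eq}
(-\Delta)^mu_k=\lambda_kV_ke^{2mu_k}\quad\text{in }\Omega,\qquad \lambda_k:=\frac{\rho_k}{\int_\Omega V_ke^{2mu_k}dx},
\end{equation}
together with the conditions
\begin{equation}\label{dir}
u_k=\de_\nu u_k=\ldots=\de_\nu^{m-1}u_k=0\quad\text{on }\de\Omega.
\end{equation}
On the weights we assume that, for some $\beta\in(0,1]$,
\begin{equation}\label{V}
\|\log V_k\|_{C^{0,\beta}(\overline\Omega)}\leq L.
\end{equation}
Martinazzi and Petrache \cite{MP} showed that if $V_k\equiv1$ and $\rho_k\leq C$, then a subsequence of $(u_k)$ either converges, or concentrates at finitely many interior points, each carrying the mass $\Lambda_1:=(2m-1)!|S^{2m}|$. Our purpose is to remove the hypothesis $\rho_k\leq C$.

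Write $G(x,y)=G_y(x)$ for the Green function of $(-\Delta)^m$ under the conditions \eqref{dir}, set $d(x):=\dist(x,\de\Omega)$, and let $\alpha\in[0,1)$.

\begin{trm}\label{main}
Let $u_k$ solve \eqref{eq}, \eqref{dir} with arbitrary $\rho_k>0$, and let \eqref{V} hold with $\beta=1$. Set $a_k:=\|u_k\|_{L^1(\Omega)}$. Then, with $C=C(\Omega,L)$,
\begin{equation}\label{mass}
\rho_k\leq C(1+a_k)^{2-\frac1m},\qquad a_k\leq C\Big(1+\log^+\frac1{\lambda_k}\Big).
\end{equation}
Moreover, along a subsequence one of the following alternatives holds.
\begin{itemize}
\item[(i)] $\rho_k$ is bounded and $u_k$ converges in $C^{2m-1,\alpha}(\overline\Omega)$.
\item[(ii)] $\lambda_k\to0$, and there is a set $S\subset\Omega$ of $N\geq1$ points such that
$$\rho_k\to N\Lambda_1,\qquad u_k\to\Lambda_1\sum_{y\in S}G_y\quad\text{in }C^{2m-1,\alpha}_{\loc}(\overline\Omega\setminus S).$$
\item[(iii)] $\lambda_k\to0$, $\rho_k\to\infty$, $a_k\to\infty$, and there is a positive Radon measure $\mu$ on $\Omega$ without atoms such that $0<\int_\Omega d^m\,d\mu<\infty$ and
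$$\frac{u_k}{a_k}\to v:=\int_\Omega G_y\,d\mu(y)\quad\text{in }L^1(\Omega).$$
The set $\{v>0\}$ is open and non-empty, and $u_k\to+\infty$ locally uniformly on it. If $G>0$, this set is all of $\Omega$.
\end{itemize}
\end{trm}

In particular blow-up forces $\lambda_k\to0$. This fact needs less regularity.

\begin{trm}\label{apriori}
Let $\lambda_0>0$ and let \eqref{V} hold with $\beta>\frac12$. Then the solutions of \eqref{eq}, \eqref{dir} with $\lambda_k\geq\lambda_0$ satisfy
$$\rho_k+\|u_k\|_{C^{2m-1,\alpha}(\overline\Omega)}\leq C(\Omega,L,\alpha,\beta,\lambda_0).$$
\end{trm}

On some domains \eqref{mass} rules out the third alternative, so that the conclusion of \cite{MP} holds unconditionally.

\begin{cor}\label{star}
Assume that $(x-x_0)\cdot\nu>0$ on $\de\Omega$ for some $x_0$, and that either $m\leq2$ or $\Omega$ is an ellipsoid. Then in Theorem \ref{main} we have $\rho_k\leq C(\Omega,L)$.
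\end{cor}

The next theorem shows that the exponent $2-\frac1m$ is optimal, that the restriction to $\{v>0\}$ in (iii) is needed, and that neither range of $\beta$ can be enlarged.

\begin{trm}\label{sharp}
For every $m\geq2$ there is a smooth bounded domain $\Omega\subset\R{2m}$ on which \eqref{eq}, \eqref{dir} has sequences of solutions of each of the following two kinds:
\begin{itemize}
\item[(a)] $V_k\to1$ uniformly, $|\nabla V_k|\leq C$, $\lambda_k\to0$ and $\rho_k\geq c\big(\log\frac1{\lambda_k}\big)^{2-\frac1m}$ with $c>0$;
\item[(b)] $V_k\equiv1$, $\rho_k\to\infty$ and $u_k\to-\infty$ on a non-empty open set.
\end{itemize}
For every $m\geq1$ and every $\Omega$ there are sequences of each of the following two kinds:
\begin{itemize}
\item[(c)] $V_k\to1$ uniformly, $V_k$ is bounded in $C^{0,1/2}(\overline\Omega)$, $\lambda_k$ is constant, $\rho_k\leq C$ and $\max_\Omega u_k\to\infty$;
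\item[(d)] $V_k\to1$ in $C^{0,\beta}(\overline\Omega)$ for all $\beta<1$, $\lambda_k\to0$ and $\lambda_kV_ke^{2mu_k}dx\rightharpoonup\Lambda_1\delta_z$ on $\overline\Omega$, with $z\in\de\Omega$.
\end{itemize}
\end{trm}

For $m=1$ and $V_k\equiv1$ the trichotomy between compactness, finite blow-up and blow-up on all of $\Omega$ is due to Nagasaki and Suzuki \cite{NS}. In that dimension the boundary can be controlled by moving planes (see also \cite{CL2}), and masses of order $\log(1/\lambda_k)$ do occur on doubly connected domains, see \cite{KPV}. For $m\geq2$ the Green function may change sign, and moving planes are not available on general domains. The theorems of Robert and Wei \cite{RW} ($m=2$) and of \cite{MP} assume that the mass is bounded. So do the a priori estimates of Mancini and Romani \cite{MR}, which cover more general nonlinearities, unless $\Omega$ is a ball; for the ball see also \cite{OSS}. To our knowledge, for $m\geq2$ Theorems \ref{main} and \ref{apriori} are new already when $V_k\equiv1$.

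Whether uniform convergence of the coefficients and a bound on $\int e^{2u_k}dx$ give an $L^\infty$ bound when $m=1$ was asked by Brezis and Merle \cite{BM}. By (c) the answer is negative, even if the limit is a positive constant. The exponent $\frac12$ appears in the work of Bahoura \cite{Bah1}, \cite{Bah2}, which treats $m=1$, $\beta>\frac12$ and at most three bubbles. Counterexamples with continuous, non-H\"older coefficients are asserted in the notes \cite{Bah3}.

\medskip

As in \cite{RW} and \cite{MP}, the boundary is handled by a Pohozaev identity. We use it globally, with a vector field extending the normal, and regard it as an identity between quadratic forms in $f=(-\Delta)^mu$. By the lower bound for $G$ of Grunau, Robert and Sweers \cite{GRS} and Pulst \cite{Pul}, the boundary term controls a form with a positive kernel. Near $\de\Omega$ this kernel dominates all the other terms, however large the mass is (Lemma \ref{key}). The same estimate suggests example (a): about $K$ interior bubbles create a potential which is negative near a piece of the boundary, and this potential holds about $K^{2-1/m}$ further bubbles in equilibrium at distance $K^{-1/m}$ from $\de\Omega$.

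We do not know whether the rate in (a) is attained with $V_k\equiv1$, nor whether Corollary \ref{star} extends to all strictly star-shaped domains when $m\geq3$.

\medskip

Solutions are understood in $H^m_0(\Omega)$. By exponential integrability and elliptic theory they lie in $W^{2m,q}(\Omega)$ for all $q<\infty$. We refer to \cite{GGS} for the linear theory, and state the other results we quote in the appendix. Positive constants $c$, $C$ never depend on the solution, and their values may differ at each occurrence.

\section{Proof of Theorems \ref{main} and \ref{apriori}}

We first bound the mass weighted by $d^m$ (Lemma \ref{weighted}), then prove the estimate at the boundary (Lemma \ref{key}), and finally deduce the two theorems. We assume \eqref{V} throughout, and drop the index $k$ when dealing with a single solution. Set
$$B_x:=B_{d(x)/2}(x),\quad D(x,y):=|x-y|+d(x)+d(y),\quad \kappa(x,y):=\frac{d(x)^md(y)^m}{D(x,y)^{2m}},$$
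$$f:=\lambda Ve^{2mu},\qquad A:=\int_\Omega d^mf\,dx,\qquad w(x):=\int_\Omega\kappa(x,y)f(y)dy,$$
and write $G\varphi:=\int_\Omega G_y\varphi(y)dy$, so that $u=Gf$. If $x'\in B_x$, then $\kappa(x',\cdot)$ and $\kappa(x,\cdot)$ are comparable. Moreover $\kappa(x,y)\geq c$ for $y\in B_x$, and $D(x,y)\leq6|x-y|$ for $y\notin B_x$. Theorem \ref{green} in the appendix therefore gives
\begin{eqnarray}
G(x,y)&\geq&c\,\kappa(x,y)-Cd(x)^md(y)^m,\label{low}\\
|G(x,y)|&\leq&C\kappa(x,y)+C\,\mathbf{1}_{B_x}(y)\log\frac{d(x)}{|x-y|},\label{up}\\
|\nabla_xG(x,y)|&\leq&C\frac{\kappa(x,y)}{d(x)}+C\frac{\mathbf{1}_{B_x}(y)}{|x-y|}.\label{grad}
\end{eqnarray}

The first lemma provides a substitute for a positive first eigenfunction.

\begin{lemma}\label{test}
There is $\varphi_0\in C^\infty_c(\Omega)$ with $\varphi_0\geq0$, $\int_\Omega\varphi_0dx=1$ and $G\varphi_0\geq c\,d^m$.
\end{lemma}

\begin{proof}
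Off the diagonal $G$ is smooth up to the boundary, where it vanishes to order $m$ in each variable. Together with \eqref{low}, this shows that
$$\Gamma(x,y):=\frac{G(x,y)}{d(x)^md(y)^m}\geq\frac{c}{D(x,y)^{2m}}-C$$
extends to a continuous map $\overline\Omega\times\overline\Omega\to(-\infty,+\infty]$. If the lemma is false, the convex cone $\{d^{-m}G\varphi:0\leq\varphi\in C_c^\infty(\Omega)\}\subset C(\overline\Omega)$ does not meet the open cone of strictly positive functions. By the Hahn--Banach theorem there is a probability measure $\eta$ on $\overline\Omega$ such that
$$U(x):=\int_{\overline\Omega}\Gamma(x,y)d\eta(y)\leq0$$
for almost every $x$. Since $U$ is lower semicontinuous, $U\leq0$ on all of $\overline\Omega$. For $z\in\de\Omega$ the inequality $U(z)\leq0$ gives $\eta(B_r(z))\leq Cr^{2m}$. Hence $\eta(\de\Omega)=0$.

Take $g\in C^\infty(\overline\Omega)$ comparable to $d^m$, so that $g\in H^m_0(\Omega)$. For a compact set $F\subset\Omega$ let $\eta_F:=d^{-m}\eta|_F$. This measure has finite logarithmic energy, because $\Gamma\geq-C$ and $\int U\,d\eta\leq0$. Then
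$$c\,\eta(F)^2\leq\Big(\int g\,d\eta_F\Big)^2\leq\|\nabla^mg\|_{L^2}^2\iint G\,d\eta_F\,d\eta_F=C\iint_{F\times F}\Gamma\,d\eta\,d\eta.$$
The second inequality is the Cauchy--Schwarz inequality in $H^m_0$ for smooth densities, and follows for $\eta_F$ by mollification. Letting $F\uparrow\Omega$ we get $c\leq C\int U\,d\eta\leq0$, which is absurd.
\end{proof}

\begin{lemma}\label{weighted}
We have $\lambda\leq Ce^{-cA}$ and
\begin{equation}\label{L1}
cA\leq\int_\Omega u\varphi_0\,dx\leq C\|u\|_{L^1(\Omega)}\leq CA.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{L1} follows from $\int u\varphi_0=\int fG\varphi_0$, and the last one from $\|G_y\|_{L^1}\leq Cd(y)^m$, a consequence of \eqref{up}. Jensen's inequality now yields
$$\lambda e^{2mcA}\leq\lambda\int_\Omega e^{2mu}\varphi_0\,dx\leq CA,$$
whence the bound on $\lambda$.
\end{proof}

In particular $\lambda\leq C$. Next comes a scale-invariant form of the small-mass estimate of \cite{BM}.

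\begin{lemma}\label{eps}
There are $\ve_0,\ve_1>0$ with the following properties. If $0<t\leq\frac14$, $w(x)\leq T$ and $\int_{B_{2td(x)}(x)}f\,dy\leq\ve_1$, then $u(x)\leq C(t,T)$. If $w(x)\leq\ve_0$, then $u(x)\leq C$ and $f(x)\leq C$.
\end{lemma}

\begin{proof}
Let $r:=td(x)$. By \eqref{up}, for $x'\in B_r(x)$ we have
\begin{equation}\label{local}
u(x')\leq C(t)T+C_0\int_{B_{2r}(x)}\log^+\frac{r}{|x'-y|}\,f(y)dy,
\end{equation}
with $C_0=C_0(\Omega)$. Take $\ve_1:=1/(4C_0)$. Jensen's inequality for the normalized measure $f\,dy$ on $B_{2r}(x)$ gives $\int_{B_r(x)}e^{4mu}dx'\leq C(t,T)r^{2m}$. So $f$ is bounded in $L^2(B_r(x))$, and \eqref{local} with $x'=x$ proves the first claim. The second follows with $t=\frac14$, since $\int_{B_x}f\,dy\leq Cw(x)$.
\end{proof}

The behavior of $f$ near the boundary will be measured by
$$P(z):=\int_\Omega\frac{d(y)^m}{|y-z|^{2m}}f(y)dy\quad(z\in\de\Omega),\qquad E:=\int_{\de\Omega}P^2d\sigma.$$
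Notice that $E<\infty$, as $f$ is bounded.

\begin{lemma}\label{trace}
We have
\begin{equation}\label{Eup}
E\leq C\int_{\de\Omega}|\de_\nu^mu|^2d\sigma+CA^2,
\end{equation}
\begin{equation}\label{Elow}
w(x)^2\leq CEd(x),\qquad\int_\Omega\frac{fw}{d}\,dx\leq CE,\qquad\int_\Omega d^{m-1}f\,dx\leq CE^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{low},
\begin{equation}\label{wu}
c\,w(x)\leq u(x)+CAd(x)^m.
\end{equation}
Divide by $d(x)^m$ and let $x\to z\in\de\Omega$ along the normal. Since $D(z,y)\leq2|y-z|$, Fatou's lemma gives $P(z)\leq C|\de_\nu^mu(z)|+CA$, and \eqref{Eup} follows.

For $x\in\Omega$ the set $\de\Omega\cap B_{2d(x)}(x)$ has area at least $c\,d(x)^{2m-1}$. For $z$ in this set and $y\in\Omega$ we have $|y-z|\leq2D(x,y)$, hence $P(z)\geq c\,d(x)^{-m}w(x)$. This gives the first inequality in \eqref{Elow}, as well as
$$\int_{\de\Omega}\frac{d(x)^m}{|x-z|^{2m}}P(z)d\sigma(z)\geq c\,\frac{w(x)}{d(x)},\qquad\int_{\de\Omega}\frac{d(x)^m}{|x-z|^{2m}}d\sigma(z)\geq c\,d(x)^{m-1}.$$
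Integrating against $f(x)dx$ we obtain the other two.
\end{proof}

From now on $X$ is a fixed smooth vector field on $\overline\Omega$ with $X=\nu$ on $\de\Omega$.

\begin{lemma}\label{key}
Suppose that, for some $\theta\in[\frac12,1)$,
\begin{equation}\label{hyp}
\bigg|\int_\Omega fX\cdot\nabla u\,dx\bigg|\leq C_1\bigg(1+\int_\Omega\frac{f(1+w)}{d^\theta}dx\bigg).
\end{equation}
Then $E\leq C(1+A)^2$, where $C$ also depends on $C_1$ and $\theta$.
\end{lemma}

\begin{proof}
Combining \eqref{Eup} and \eqref{hyp} with Lemmas \ref{poho} and \ref{error} of the appendix, we find
$$E\leq C\bigg(1+A^2+\int_\Omega\frac{f(1+w)}{d^\theta}dx\bigg).$$
We split the last integral into three parts. The set $\{w\leq\ve_0\}$ contributes at most $C$, by Lemma \ref{eps} and because $\theta<1$. The set $\{w>\ve_0,\ d<t\}$ contributes at most $Ct^{1-\theta}E$, by \eqref{Elow}. On $\{w>\ve_0,\ d\geq t\}$ we have $w\leq t^{-m}A$, so this set contributes at most $C(t)A^2$. For a small fixed $t$ the second contribution is absorbed into the left-hand side.
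\end{proof}

\begin{cor}\label{lip}
If $\beta=1$, then $E\leq C(1+A)^2$ and $\rho\leq C(1+A)^{2-\frac1m}$.
\end{cor}

\begin{proof}
For every smooth vector field $Y$ the divergence theorem gives
\begin{equation}\label{parts}
2m\int_\Omega fY\cdot\nabla u\,dx=\lambda\int_{\de\Omega}VY\cdot\nu\,d\sigma-\int_\Omega f(\diver Y+Y\cdot\nabla\log V)dx.
\end{equation}
For $Y=X$ this is bounded by $C(1+\rho)$, so \eqref{hyp} holds with $\theta=\frac12$. This proves the bound on $E$. Splitting $\Omega$ into the same three sets as above and using \eqref{Elow}, we get
$$\rho\leq C+CtE+Ct^{1-m}E^{\frac12}\quad\text{for every }t>0.$$
Now choose $t=(1+A)^{-1/m}$.
\end{proof}

For H\"older weights we shall deduce \eqref{hyp} from a pointwise estimate.

\begin{lemma}\label{point}
If $\lambda\geq\lambda_0$ and $\tau>2$, then $d^\tau e^u\leq C(\tau,\lambda_0)$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_k$ with $\lambda_k\geq\lambda_0$, and maximum points $x_k$ of $d^\tau e^{u_k}$, such that the maxima tend to infinity. By Lemma \ref{weighted}, $A_k\leq C$. Set
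$$M_k:=u_k(x_k)\to\infty,\qquad\delta_k:=e^{-M_k},\qquad r_k:=M_k^2\delta_k.$$
For large $k$ we have $d(x_k)^\tau\geq\delta_k$, hence $\log\frac{d(x_k)}{r_k}\geq(1-\frac1\tau-o(1))M_k$. By \eqref{low} and \eqref{reg},
$$M_k\geq\Big(\frac2{\Lambda_1}\log\frac{d(x_k)}{r_k}-C\Big)\int_{B_{r_k}(x_k)}f_k\,dy-C.$$
Therefore
\begin{equation}\label{small}
\limsup_{k\to\infty}\int_{B_{r_k}(x_k)}f_k\,dy\leq\frac{\tau}{2(\tau-1)}\Lambda_1<\Lambda_1.
\end{equation}
Define $\tilde u_k(x):=u_k(x_k+\delta_kx)-M_k$ and $\tilde f_k(x):=\delta_k^{2m}f_k(x_k+\delta_kx)$. By the choice of $x_k$ and \eqref{small}, $\tilde f_k$ is bounded in $L^\infty$ and in $L^1$ on $B_{M_k^2}(0)$. By \eqref{wu}, $w_k(x_k)\leq CM_k$. Using $|\nabla_xG|\leq C|x-y|^{-1}$ inside $B_{r_k}(x_k)$ and \eqref{grad} outside, we obtain for $|x|\leq M_k^2/2$
$$|\nabla\tilde u_k(x)|\leq C\int_{B_{M_k^2}(0)}\frac{\tilde f_k(y)}{|x-y|}dy+C\frac{\delta_k}{r_k}w_k(x_k)\leq C.$$
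Since $\tilde u_k(0)=0$, a subsequence converges locally uniformly to a globally Lipschitz solution of $(-\Delta)^m\tilde u=Qe^{2m\tilde u}$ on $\R{2m}$, where $Q>0$ is a constant. By \eqref{small} its mass is less than $\Lambda_1$. This contradicts Theorem \ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Fix $\tau\in(2,1+2\beta)$ and set $\theta:=\max\{\frac12,\tau-2\beta\}<1$. By Lemma \ref{point}, $f\leq Cd^{-2m\tau}$. Applying \eqref{grad}, and splitting $B_x$ at $|x-y|=d(x)^\tau$, we infer
$$|\nabla u|\leq C(1+w)d^{-\tau}.$$
Extend $V$ to a $C^{0,\beta}$ function on $\R{2m}$ and, with a standard mollifier $\zeta$, set $\tilde V(x):=\int V(x-d(x)^2y)\zeta(y)dy$. Then
$$|V-\tilde V|\leq Cd^{2\beta},\qquad|\nabla\tilde V|\leq Cd^{2\beta-2}\leq Cd^{-\theta}.$$
In particular $\tilde V\in W^{1,1}(\Omega)\cap C(\overline\Omega)$. Write
$$fX\cdot\nabla u=\frac{\lambda}{2m}\tilde VX\cdot\nabla e^{2mu}+\lambda(V-\tilde V)e^{2mu}X\cdot\nabla u.$$
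Integrating the first term by parts and estimating the second pointwise, we get \eqref{hyp}. As $A\leq C$ by Lemma \ref{weighted}, Lemma \ref{key} gives $E\leq C$, and \eqref{Elow} gives $w\leq Cd^{1/2}$. Thus $u\leq C$ in a fixed neighborhood of $\de\Omega$ by Lemma \ref{eps}, and in the rest of $\Omega$ by Lemma \ref{point}. Then $f\leq C$, and elliptic estimates conclude the proof.
\end{proof}

We return to the sequence of Theorem \ref{main}. Estimate \eqref{mass} follows from Lemma \ref{weighted} and Corollary \ref{lip}. After passing to a subsequence, either $\rho_k\leq C$, and we set $t_k:=1$, or $\rho_k\to\infty$, and we set $t_k:=a_k$. In the second case $t_k\to\infty$ and $\lambda_k\to0$ by \eqref{mass}. In both cases $1+A_k\leq Ct_k$, so that
$$\int_\Omega d^{m-1}f_k\,dx\leq Ct_k$$
by \eqref{Elow} and Corollary \ref{lip}. The measures $t_k^{-1}d^mf_k\,dx$ are thus bounded and tight in $\Omega$. Along a further subsequence there is a Radon measure $\mu\geq0$ on $\Omega$, with $\int d^m\,d\mu<\infty$, such that
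\begin{equation}\label{narrow}
\frac1{t_k}\int_\Omega\varphi\,d^mf_k\,dx\to\int_\Omega\varphi\,d^m\,d\mu\quad\text{for all bounded }\varphi\in C(\Omega).
\end{equation}
We compute its atoms by symmetrization, a device familiar from chemotaxis (see \cite{SS}).

\begin{lemma}\label{atoms}
If $t_k=1$, every atom of $\mu$ has mass $\Lambda_1$. If $t_k\to\infty$, then $\mu$ has no atoms.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ and set $b:=\mu(\{x_0\})$. For small $r$ let $Y_r(x):=\chi(\frac{x-x_0}r)(x-x_0)$, where $\chi\in C_c^\infty(B_2(0))$ equals $1$ on $B_1(0)$, and let
$$J_r(x,y):=Y_r(x)\cdot\nabla_xG(x,y)+Y_r(y)\cdot\nabla_yG(x,y).$$
Identity \eqref{parts} reads
\begin{equation}\label{sym}
\iint J_r(x,y)f_k(x)f_k(y)dxdy=-\frac1m\int_\Omega f_k(\diver Y_r+Y_r\cdot\nabla\log V_k)dx.
\end{equation}
The logarithmic part of $G$ contributes
$$-\frac2{\Lambda_1}\frac{(Y_r(x)-Y_r(y))\cdot(x-y)}{|x-y|^2}$$
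to $J_r$. Since $|\nabla Y_r|\leq C$, this and \eqref{grad} give $|J_r|\leq Cd(x)^md(y)^m$, uniformly in $r$. Moreover $J_r$ extends continuously to the complement of the closed set $\{(x,x):r\leq|x-x_0|\leq2r\}$, on which we set $J_r:=0$. The $\mu\otimes\mu$-measure of this set tends to $0$ with $r$. As $r\to0$ we have, pointwise and boundedly,
$$J_r\to-\frac2{\Lambda_1}\mathbf 1_{\{(x_0,x_0)\}},\qquad\diver Y_r\to2m\,\mathbf 1_{\{x_0\}},$$
while $|Y_r\cdot\nabla\log V_k|\leq Cr$. Divide \eqref{sym} by $t_k^2$, and let first $k\to\infty$ and then $r\to0$. By \eqref{narrow} we obtain $b^2/\Lambda_1=b\lim_kt_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\rho_k\leq C$. If $u_k\leq C$ along a subsequence, then $f_k\leq C$ and (i) holds. Otherwise $\max u_k\to\infty$, and $\lambda_k\to0$ by Theorem \ref{apriori}. Let $S$ be the set of atoms of $\mu$, which is finite by Lemma \ref{atoms}. By Corollary \ref{lip} and \eqref{Elow} we have $w_k\leq Cd^{1/2}$. Lemma \ref{eps} then shows that $u_k$ is bounded from above near $\de\Omega$ and near each point of $\Omega\setminus S$. Hence $S\neq\emptyset$, and $f_k\to0$ locally uniformly in $\overline\Omega\setminus S$. By Lemma \ref{atoms}, $f_k\,dx\rightharpoonup\Lambda_1\sum_{y\in S}\delta_y$ on $\overline\Omega$. Green's formula and elliptic estimates give (ii).

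Assume now that $\rho_k\to\infty$. The map $y\mapsto d(y)^{-m}G_y$ is bounded and continuous from $\Omega$ to $L^1(\Omega)$. So \eqref{narrow} and tightness give $u_k/a_k\to v$ in $L^1(\Omega)$. By \eqref{L1}, $\int v\varphi_0\,dx>0$, hence $\mu\neq0$ and $\{v>0\}\neq\emptyset$. The kernel $d(y)^{-m}G(x,y)$ is bounded from below, and is continuous on $\Omega\times\Omega$ with values in $(-\infty,+\infty]$. Thus $v$ is lower semicontinuous. Truncating the kernel from above and using \eqref{narrow}, we also get
$$\liminf_{k\to\infty}\frac{u_k(x_k)}{a_k}\geq v(x)\quad\text{whenever }x_k\to x\in\Omega.$$
Together with Lemma \ref{atoms}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{star}]
There is $h\in C^\infty(\overline\Omega)$, comparable to $d^{m-1}$, with $\Delta^mh=0$. Indeed we can take $h=1$ if $m=1$, the solution of $-\Delta h=1$ vanishing on $\de\Omega$ if $m=2$, and $h=(1-q)^{m-1}$ if $\Omega=\{q<1\}$ with $q$ quadratic. Integration by parts gives
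$$cA\leq\int_\Omega fh\,dx=-\int_{\de\Omega}\de_\nu^{m-1}h\,\de_\nu^mu\,d\sigma.$$
For $Y=x-x_0$ the form $Q_Y$ in Lemma \ref{poho} vanishes. That lemma and \eqref{parts} yield $\int_{\de\Omega}|\de_\nu^mu|^2d\sigma\leq C(1+\rho)$. Hence $A^2\leq C(1+\rho)$, and Corollary \ref{lip} gives $\rho\leq C(1+\rho)^{1-\frac1{2m}}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

For (a), (c) and (d) we build an approximate solution in the way customary for singular limits (see e.g.\ \cite{BP}), and then absorb the error into the weight. The bubbles are
$$b_{\delta,\xi}(x):=(2m-1)!\Big(\frac{2\delta}{\delta^2+|x-\xi|^2}\Big)^{2m}=(-\Delta)^m\log\frac1{\delta^2+|x-\xi|^2},$$
and $\int_{\R{2m}}b_{\delta,\xi}\,dx=\Lambda_1$. We write $\chi_{r,\xi}(x):=\chi(\frac{x-\xi}r)$, with $0\leq\chi\leq1$ as in the proof of Lemma \ref{atoms}. To a finite set $\Xi\subset\Omega$ we associate
$$\Psi:=\Lambda_1\sum_{\xi\in\Xi}G_\xi,\qquad\psi_\xi(x):=\Psi(x)+2\log|x-\xi|.$$
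The function $\psi_\xi$ is $m$-harmonic near $\xi$, by \eqref{H}.

\begin{lemma}\label{glue}
Let $r>0$ be small, and let the balls $B_{3r}(\xi)$, $\xi\in\Xi$, be disjoint and contained in $\Omega$. Suppose that $|\nabla\psi_\xi|\leq F$ on $B_{2r}(\xi)$, where $1\leq F\leq1/r$, and that $\Psi\leq\Theta$ outside $\bigcup_\xi B_r(\xi)$. If $\lambda^{1/(2m)}e^\Theta\leq r^m$, then there is a smooth solution $(u,V)$ of \eqref{eq}, \eqref{dir} with this value of $\lambda$ such that
$$|\log V|\leq CFr,\qquad|\nabla\log V|\leq CF,\qquad\int_{B_r(\xi)}f\,dx=\Lambda_1+O(r),$$
and $f\leq Cr^2$ outside $\bigcup_\xi B_r(\xi)$. The constants depend only on $\Omega$.
\end{lemma}

\begin{proof}
Define $\delta_\xi$ by $(2m-1)!(2\delta_\xi)^{2m}=\lambda e^{2m\psi_\xi(\xi)}$. Since $\psi_\xi(\xi)\leq\Theta+2\log r+1$, we have $\delta_\xi\leq Cr^{m+2}$. Set
$$W:=\Psi+\sum_\xi\chi_{r,\xi}\log\frac{|x-\xi|^2}{\delta_\xi^2+|x-\xi|^2},\qquad\log V_0:=-2m\sum_\xi\chi_{r,\xi}\big(\psi_\xi-\psi_\xi(\xi)\big),$$
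and $f:=\lambda V_0e^{2mW}$. The function $W$ is smooth and satisfies \eqref{dir}, and $V_0$ obeys the bounds claimed for $V$. In $B_r(\xi)$ we have $(-\Delta)^mW=b_{\delta_\xi,\xi}=f$. Outside these balls
$$|(-\Delta)^mW|\leq Cr^{-2m-2}\max_\xi\delta_\xi^2\leq Cr^2,\qquad f\leq C\lambda e^{2m\Theta}\leq Cr^2.$$
Hence $u:=Gf$ satisfies $\|W-u\|_{C^1(\overline\Omega)}\leq Cr^2$. It remains to set $V:=V_0e^{2m(W-u)}$.
\end{proof}

\begin{proof}[Proof of (d)]
Apply Lemma \ref{glue} to $\Xi=\{z-\nu(z)/k\}$ with $r=e^{-k}$ and $\lambda_k$ small enough. By \eqref{reg} we can take $F=Ck$. By interpolation $\|\log V_k\|_{C^{0,\beta}}\leq Cke^{-(1-\beta)k}\to0$.
\end{proof}

\begin{proof}[Proof of (c)]
For a small fixed $\lambda>0$ the implicit function theorem gives a smooth solution $u_0$ of $(-\Delta)^mu_0=\lambda e^{2mu_0}$ and \eqref{dir}. Take $\xi\in\Omega$ with $h:=d(\xi)\to0$, and set $\psi:=u_0+\Lambda_1G_\xi+2\log|x-\xi|$. By \eqref{reg},
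$$\psi=2\log h+O(1),\qquad|\nabla\psi|\leq C/h\qquad\text{in }B_{h/2}(\xi).$$
Define $\delta$ by $(2m-1)!(2\delta)^{2m}=\lambda e^{2m\psi(\xi)}$, so that $\delta$ is comparable to $h^2$. Let
$$W:=u_0+\Lambda_1G_\xi+\chi_{h/4,\xi}\log\frac{|x-\xi|^2}{\delta^2+|x-\xi|^2},\quad f:=\lambda e^{2mW},\quad R:=(-\Delta)^mW-f.$$
In $B_{h/4}(\xi)$ we have $f=b_{\delta,\xi}e^{2m(\psi-\psi(\xi))}$, hence $|R|\leq C+Cb_{\delta,\xi}|x-\xi|/h$. Elsewhere $f\leq C$, and so $\int f\,dx\leq C$. In $B_{h/2}(\xi)\setminus B_{h/4}(\xi)$ we have $|R|\leq Ch^{2-2m}$. Outside $B_{h/2}(\xi)$ the function $R=\lambda e^{2mu_0}(1-e^{2m\Lambda_1G_\xi})$ is bounded and tends to $0$ pointwise. For $1\leq q\leq q_*:=\frac{4m}{4m-1}$ we conclude that
$$\|R\|_{L^q}\leq Ch^{-1}\delta^{1-2m+\frac{2m}q}+o(1).$$
The exponent of $\delta$ equals $\frac12$ for $q=q_*$, and is larger for $q<q_*$. Let $u:=Gf$. Then $W-u=GR$ is bounded in $W^{2m,q_*}(\Omega)\subset C^{0,1/2}(\overline\Omega)$ and tends to $0$ uniformly. Thus $u$ solves \eqref{eq} with a weight $V:=e^{2m(W-u)}$ as required, and $u(\xi)=2\log\frac1h+O(1)\to\infty$.
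\end{proof}

In the rest of this section $m\geq2$. Let $T_\theta$ be the rotation by $\theta$ in the $(x_1,x_2)$-plane. We take $\Omega=\bigcup_\theta T_\theta\omega$, where $\omega$ is a smooth domain with compact closure in $\{x_1>0,\ x_2=0\}\subset\R{2m-1}$. Let $\mathcal H$ be the space of rotation-invariant functions in $H^m_0(\Omega)$, with norm $\|v\|:=\|\nabla^mv\|_{L^2}$. It is isomorphic to $H^m_0(\omega)$, so it embeds compactly in $C(\overline\Omega)$. Its reproducing kernel is
$$\bar G(x,y):=\frac1{2\pi}\int_0^{2\pi}G(x,T_\theta y)d\theta.$$
With $H$ as in \eqref{H}, and $\varrho(y):=(y_1^2+y_2^2)^{1/2}$, the function
\begin{equation}\label{Rbar}
\Rob(y):=\bar G(y,y)=-\frac2{\Lambda_1}\log\varrho(y)+\frac1{2\pi}\int_0^{2\pi}H(y,T_\theta y)d\theta
\end{equation}
is smooth in $\Omega$. For $z\in\de\omega$ and $p\in\omega$ set $a(z,p):=\lim_{t\downarrow0}t^{-m}\bar G(z-t\nu(z),p)$.

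We make $a$ negative by drilling a small hole. That punctures can destroy positivity is a known phenomenon for clamped plates, see \cite{GGS}.

\begin{lemma}\label{domain}
One can choose $\omega$ so that $\Rob|_\omega$ has a unique maximum point $p_0$, this maximum is non-degenerate, and $a(z_0,p_0)<0$ for some $z_0\in\de\omega$.
\end{lemma}

\begin{proof}
We verify the corresponding three properties for a model kernel, and then perturb it twice.

\step1 Let $B$ be the unit ball of $\R{2m-1}$ and $z_0\in\de B$. The reproducing kernel of $H^m_0(B)$ is given by Boggio's formula (see \cite[Lemma 2.27]{GGS}):
$$g(x,y)=c_m|x-y|\int_1^{[x,y]/|x-y|}(s^2-1)^{m-1}s^{2-2m}ds,$$
where $c_m>0$ and $[x,y]^2=|x-y|^2+(1-|x|^2)(1-|y|^2)$. Hence
$$g(y,y)=c_m(1-|y|^2),\qquad\lim_{x\to z_0}\frac{g(x,y)}{(1-|x|^2)^m}=\frac{c_m}{2m}\frac{(1-|y|^2)^m}{|z_0-y|^{2m-1}}.$$
For $q:=(1-t)z_0$ the subspace $\{v:v(q)=0\}$ has the kernel
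$$g^q(x,y):=g(x,y)-\frac{g(x,q)g(q,y)}{g(q,q)}.$$
We have $g^q(y,y)\leq g(y,y)$, and the difference is $O(t^{2m-1})$ in $C^2_{\loc}(B)$ as $t\to0$. So $g^q(y,y)$ has a unique maximum point $p_t$, which is non-degenerate and tends to $0$. Moreover
$$\lim_{x\to z_0}\frac{g^q(x,p_t)}{(1-|x|^2)^m}=\frac{c_m}{2m}-\Big(\frac{c_m}{2m}\Big)^2\frac{(2t)^{2m}t^{1-2m}}{2c_mt}+o(1)=\frac{c_m}{2m}\Big(1-\frac{4^{m-1}}m\Big)+o(1).$$
This is negative for small $t$, because $m\geq2$. Fix such a $t$.

\step2 Let $U_s:=B\setminus\overline{B_s(q)}$, and let $g_s$ be the kernel of $H^m_0(U_s)$. In dimension $2m-1$ the only elements of $H^{-m}$ supported at $q$ are the multiples of $\delta_q$. Therefore, as $s\downarrow0$, the spaces $H^m_0(U_s)$ increase to a dense subspace of $\{v:v(q)=0\}$. It follows that $g_s\to g^q$ pointwise and that $g_s(y,y)\leq g^q(y,y)$. The differences $g_s-g^q$ are uniformly bounded. In each variable they are $m$-harmonic on $U_s$ and have zero Dirichlet data on $\de B$. Hence they converge smoothly on compact subsets of $(\overline B\setminus\{q\})^2$. The three properties thus hold for $g_s$ if $s$ is small. Fix such an $s$, write $U:=U_s$, and call $p$ the maximum point.

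\step3 Let $\omega:=U+e_1/\sigma$, with $\sigma>0$ small. Translated back to $H^m_0(U)$, the form $\frac\sigma{2\pi}\|v\|^2$ is obtained from the flat form $\int_U|\Delta^{m/2}v|^2dx$ by inserting the weight $1+\sigma x_1$ and replacing $\Delta$ with $\Delta+\frac{\sigma}{1+\sigma x_1}\de_1$. Its coefficients depend smoothly on $\sigma$ near $0$. So its kernel, a translate of $\frac{2\pi}\sigma\bar G$, converges to $g_s$ as $\sigma\to0$ uniformly and, by elliptic estimates, smoothly near $(z_0,p)$.

The restrictions to the diagonal converge in $C^2$ near $p$. To see this, pull the form back by diffeomorphisms of $U$ which depend smoothly on $y$, are the identity near $\de U$, and send $p$ to $y$. We get isomorphisms $\mathcal L_{y,\sigma}:H^m_0(U)\to H^{-m}(U)$ which are smooth in $(y,\sigma)$, and the value of the kernel at $(y,y)$ is $\langle\delta_p,\mathcal L_{y,\sigma}^{-1}\delta_p\rangle$. Hence the three properties persist for small $\sigma$.
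\end{proof}

We fix this domain.

\medskip

\begin{proof}[Proof of (b)]
As $\mathcal H\subset C(\overline\Omega)$ compactly, for every $\rho>0$ the functional
$$v\mapsto\frac12\|v\|^2-\frac1{2m\rho}\log\int_\Omega e^{2m\rho v}dx$$
has a minimizer $v_\rho$ in $\mathcal H$. Averaging test functions over the rotations, we see that $u_\rho:=\rho v_\rho$ solves \eqref{eq}, \eqref{dir} with $V\equiv1$. As $\rho\to\infty$ the family $v_\rho$ is bounded in $\mathcal H$, and every weak limit minimizes $\frac12\|v\|^2-\max v$. Since
$$\frac12\|v\|^2-v(y)=\frac12\|v-\bar G(\cdot,y)\|^2-\frac12\Rob(y),$$
the only such minimizer is $\bar G(\cdot,p_0)$. Thus $u_\rho/\rho\to\bar G(\cdot,p_0)$ uniformly, and the limit is negative at the points of $\Omega$ close to $z_0$.
\end{proof}

\begin{lemma}\label{config}
For a sequence of integers $K\to\infty$ there are sets $\Xi\subset\Omega$ with $\#\Xi\geq cK^{2-\frac1m}$ which satisfy the assumptions of Lemma \ref{glue} with $r=K^{-4}$, $F=C$ and $\Theta=CK$.
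\end{lemma}

\begin{proof}
We obtain $\Xi$ from a saddle point of a finite-dimensional energy.

\step1 Choose a closed spherical cap $\Sigma\subset\de\omega$ centered at $z_0$ and a closed ball $B'\subset\omega$ centered at $p_0$, such that $a\leq-c$ on $\Sigma\times B'$ and the Hessian of $\Rob|_\omega$ is at most $-c$ on $B'$. Set
$$e(z,s,p):=\frac1{\Lambda_1}\log s+a(z,p)s^m.$$
There is an interval $I=[s_0,s_1]\subset(0,\infty)$ such that, for $(z,p)\in\Sigma\times B'$,
\begin{equation}\label{concave}
\de_se(z,s_0,p)\geq c,\qquad\de_se(z,s_1,p)\leq-c,\qquad\de_s^2e\leq-c\ \text{ on }I.
\end{equation}
Large integers $\ell\leq\ell'$, a small $c_0>0$ and a smooth function $\phi$ on $\Sigma$ will be fixed below. For an integer $n\to\infty$ put
$$\ve:=\frac1{\ell'n},\qquad K:=\ve^{-m},\qquad M:=\lfloor c_0n^{2m-2}\rfloor,\qquad T:=T_{2\pi/n},$$
$$Z:=\{z\in\Sigma^M:|z_i-z_j|\geq\ell\ve\text{ for }i\neq j\}.$$
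For $(z,s,p)\in Z\times I^M\times B'$ let $\xi_i:=z_i-\ve s_i\nu(z_i)$. We call the $nM$ points $T^l\xi_i$, $0\leq l<n$, the \emph{layer}, and define
\begin{eqnarray*}
\En(z,s,p)&:=&\frac{K^2}{2n}\Rob(p)+\sum_{i=1}^M\Big(\frac12H(\xi_i,\xi_i)+K\bar G(\xi_i,p)+\phi(z_i)\Big)\\
&&+\;\frac12\sum_{i=1}^M\sum_{(j,l)\neq(i,0)}G(\xi_i,T^l\xi_j).
\end{eqnarray*}
By Lemma \ref{robin} and Taylor's formula there are constants $c_\ve$ such that
\begin{equation}\label{self}
\frac12H(\xi_i,\xi_i)+K\bar G(\xi_i,p)=c_\ve+e(z_i,s_i,p)+o(1)
\end{equation}
in $C^2$ with respect to $(s_i,p)$, uniformly in $z_i$.

The points $T^lz_j$ are $c\ell\ve$-separated on the $(2m-1)$-dimensional manifold $\de\Omega$. Summing over dyadic annuli we get, for every point $\xi$ of the layer and every $t\geq c\ell\ve$,
\begin{equation}\label{sum}
\sum_{\xi'\text{ in the layer},\ |\xi'-\xi|\geq t}\Big(\frac\ve{|\xi-\xi'|}\Big)^{2m}\leq C\ell^{1-2m}\frac\ve t.
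\end{equation}
For $\ell$ large, \eqref{up} and interior estimates in each variable show that $G(\xi_i,T^l\xi_j)$, together with its first and second derivatives in $s$, is bounded by $C(\ve/|\xi_i-T^l\xi_j|)^{2m}$. These constants do not depend on $\ell$ or $\ell'$, and remain valid if $\Sigma$ and $B'$ are shrunk.

\step2 We maximize in $(s,p)$. By \eqref{sum}, each first $s$-derivative of the double sum in $\En$, and each absolute row sum of its $s$-Hessian, is at most $C\ell^{-2m}$. Fix $\ell$ so large that this is much smaller than the constant in \eqref{concave}. Then for large $n$ we have $\nabla_s^2\En\leq-c$, and $\de_{s_i}\En$ is positive at $s_i=s_0$ and negative at $s_i=s_1$. Moreover
$$|\de_{s_i}\nabla_p\En|\leq C,\qquad\nabla_p^2\En\leq-c\frac{K^2}n+CM,\qquad\frac{K^2}{nM}\to\infty.$$
So $\En(z,\cdot,\cdot)$ has a negative definite Hessian on $I^M\times B'$. Its maximum point is unique, and its $p$-component tends to $p_0$ uniformly in $z$. Hence this point is interior, and by the implicit function theorem
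$$\En^*(z):=\max_{I^M\times B'}\En(z,\cdot,\cdot)$$
is smooth. This argument applies to any fixed choice of the remaining parameters, and to any smaller $\Sigma$ and $B'$.

\step3 We minimize in $z$. By \eqref{low}, any two points of the layer satisfy $G\geq-C\ve^{2m}$, and there is $\eta=\eta(\ell)>0$ such that, for small $\ve$,
$$G(\xi_i,\xi_j)\geq4\eta\quad\text{whenever }|z_i-z_j|=\ell\ve.$$
Shrink $\Sigma$ and $B'$ so that $|e(z,s,p)-e(z_0,s,p_0)|\leq\eta$ on $\Sigma\times I\times B'$. Choose $\phi\geq0$ equal to $4\eta$ on $\de\Sigma$ and to $0$ on a smaller cap $\Sigma'$. Take $c_0$ so small that $M$ balls of radius $1/n=\ell'\ve$ cannot cover $\Sigma'$. In particular $Z\neq\emptyset$.

Let $z$ minimize $\En^*$ on $Z$. Suppose that for some $i$ either $z_i\in\de\Sigma$, or $|z_i-z_j|=\ell\ve$ for some $j$. Since $nM\ve^{2m}\to0$, for every $(s,p)$ the sum of the terms of $\En$ involving the index $i$ is at least
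$$c_\ve+e(z_0,s_i,p_0)+3\eta-o(1).$$
Move $z_i$ to a point of $\Sigma'$ at distance at least $\ell'\ve$ from the other $z_j$. The new configuration is in $Z$, and the new $\xi_i$ has distance at least $c\ell'\ve$ from the rest of the layer. By \eqref{sum} the same sum is now at most
$$c_\ve+e(z_0,s_i,p_0)+\eta+\frac C{\ell'}+o(1).$$
Fix $\ell'$ with $C/\ell'\leq\eta$. For large $n$ the move decreases $\En$ by at least $\eta/2$ for every $(s,p)$, contradicting minimality. So $z$ is interior to $Z$. Together with the corresponding maximum point $(s,p)$, it is a critical point of $\En$.

\step4 Let $\Xi$ be the union of this layer and of the polygon $\{T_{2\pi l/K}\,p:0\leq l<K\}$. Then $\#\Xi=nM+K$ is comparable to $\ve^{1-2m}=K^{2-1/m}$. We claim that
\begin{equation}\label{force}
\frac1{\Lambda_1}\nabla\psi_\xi(\xi)=\nabla_xH(\xi,\xi)+\sum_{\xi'\in\Xi\setminus\{\xi\}}\nabla_xG(\xi,\xi')=O(1)\quad\text{for }\xi\in\Xi.
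\end{equation}
Recall that the sum of a smooth periodic function over $N$ equally spaced points differs from $N$ times its mean by $O(N^{-j})$, for every $j$.

If $\xi$ is in the layer, the polygon contributes $K\nabla_x\bar G(\xi,p)+O(1)$ to \eqref{force}. After this replacement we may assume by symmetry that $\xi=\xi_i$. The $x_2$-component of the resulting vector vanishes, by the symmetry $x_2\mapsto-x_2$. The other components form the gradient of $\En-\phi(z_i)$ with respect to $\xi_i\in\omega$. This is bounded, because $\En$ is stationary and $z_i$ is the projection of $\xi_i$ on $\de\omega$.

If $\xi$ is in the polygon, the layer contributes $n\sum_i\nabla_x\bar G(\xi,\xi_i)+O(1)$. Since $\prod_{l=1}^{K-1}|y-T_{2\pi l/K}\,y|=K\varrho(y)^{K-1}$, the remaining terms are the gradient at $y=\xi$ of
$$\frac12\sum_{l=0}^{K-1}H(y,T_{2\pi l/K}\,y)-\frac{K-1}{\Lambda_1}\log\varrho(y).$$
By \eqref{Rbar} this gradient is $\frac K2\nabla\Rob(\xi)+O(1)$. The function $\frac K2\Rob+n\sum_i\bar G(\cdot,\xi_i)$ is rotation-invariant, and it is stationary at $p$ because $\nabla_p\En=0$. So it is stationary at $\xi$, and \eqref{force} is proved.

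\step5 The points of $\Xi$ have distance at least $c/K$ from each other and from $\de\Omega$. By Theorem \ref{green} and \eqref{reg}, $|\nabla^2\psi_\xi|\leq CK^2\#\Xi\leq CK^4$ on $B_{c/K}(\xi)$. With \eqref{force} and $r=K^{-4}$, this gives $|\nabla\psi_\xi|\leq C$ on $B_{2r}(\xi)$.

Finally let $x$ lie outside the balls $B_r(\xi)$. The $(l+1)$-th nearest vertex of the polygon has distance at least $cl/K$ from $x$. So the polygon contributes to $\Psi(x)$ at most
$$C\log\frac1r+C\sum_{l=1}^{K-1}\log\frac{CK}l\leq CK.$$
For $\xi$ in the layer the balls $B_\xi$ are disjoint, and $\kappa(\xi,x)\leq C\ve^m(|x-\xi|+\ve)^{-m}$. By \eqref{up}, and since $m<2m-1$, the layer contributes at most
$$C\log\frac1r+C\ve^m\ve^{1-2m}\int_{\de\Omega}\frac{d\sigma(y)}{|x-y|^m}\leq CK.$$
Thus we can take $\Theta=CK$.
\end{proof}

\begin{proof}[Proof of (a)]
Apply Lemma \ref{glue} to the sets of Lemma \ref{config}, with $\lambda=e^{-C_1K}$ and $C_1$ large. We get $|\log V|\leq CK^{-4}$, $|\nabla\log V|\leq C$ and
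$$\rho\geq\frac{\Lambda_1}2\#\Xi\geq cK^{2-\frac1m}\geq c\Big(\log\frac1\lambda\Big)^{2-\frac1m}.$$
This completes the proof of Theorem \ref{sharp}.
\end{proof}

\appendix
\section*{Appendix}

\subsection*{Two known theorems and the regular part of $G$}

The upper bounds in the next theorem are due to Dall'Acqua and Sweers \cite{DAS}, see also \cite[Chapter 4]{GGS}. The lower bound is classical for $m=1$. It was proved in \cite{GRS} for $m=2$ and in \cite{Pul} for all $m\geq2$.

\begin{trm}\label{green}
Let $\Omega\subset\R{2m}$ be a smooth bounded domain, and set
$$\mathcal G(x,y):=\log\Big(1+\frac{d(x)^md(y)^m}{|x-y|^{2m}}\Big).$$
Then $|G|\leq C\mathcal G$ and $G\geq c\,\mathcal G-Cd(x)^md(y)^m$. Moreover, for $1\leq j\leq m$,
$$|\nabla_x^jG(x,y)|\leq\frac C{|x-y|^j}\min\Big\{1,\frac{d(x)}{|x-y|}\Big\}^{m-j}\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}^m.$$
\end{trm}

We also used the following consequence of the classification results in \cite{CL1} ($m=1$) and \cite[Theorem 2]{Mar}.

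\begin{trm}\label{class}
Let $Q>0$ and let $u$ solve $(-\Delta)^mu=Qe^{2mu}$ on $\R{2m}$, with $e^{2mu}\in L^1$ and $u(x)=o(|x|^2)$ at infinity. Then $\int_{\R{2m}}Qe^{2mu}dx=\Lambda_1$.
\end{trm}

The regular part $H\in C^\infty(\Omega\times\Omega)$ of the Green function is defined by
\begin{equation}\label{H}
G(x,y)=\frac2{\Lambda_1}\log\frac1{|x-y|}+H(x,y).
\end{equation}

\begin{lemma}\label{robin}
For $j\geq0$ and $x\in B_y$,
\begin{equation}\label{reg}
\Big|\nabla_x^j\Big(H(x,y)-\frac2{\Lambda_1}\log d(y)\Big)\Big|\leq C_j\,d(y)^{-j}.
\end{equation}
Moreover there is $c_*\in\R{}$ such that, with $\xi=z-\ve s\nu(z)$, we have $H(\xi,\xi)-\frac2{\Lambda_1}\log(\ve s)\to c_*$ as $\ve\to0$. The convergence holds in $C^2_{\loc}(0,\infty)$ with respect to $s$, uniformly in $z\in\de\Omega$.
\end{lemma}

\begin{proof}
The function $H(\cdot,y)-\frac2{\Lambda_1}\log d(y)$ is $m$-harmonic in $B_{d(y)}(y)$. By Theorem \ref{green} its absolute value has bounded mean on this ball. Interior estimates give \eqref{reg}.

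The function $G(z+\ve x,z+\ve y)$ is the Green function of $(\Omega-z)/\ve$, and it has regular part $H(z+\ve x,z+\ve y)-\frac2{\Lambda_1}\log\ve$. After a rotation these domains converge smoothly to a half-space. The bound $|G|\leq C\mathcal G$ is scale-invariant. So, by elliptic estimates, any sequence of such Green functions has a subsequence converging to a Green function of the half-space which vanishes at infinity. The regular parts, being $m$-harmonic in each variable, converge locally smoothly.

The limit is unique. Indeed the difference of two such functions is bounded and $m$-harmonic with zero Dirichlet data, so its gradient on half-balls of radius $R$ is $O(1/R)$, and it vanishes. By uniqueness the limit is invariant under dilations and horizontal translations. Its regular part on the diagonal at height $s$ is therefore $\frac2{\Lambda_1}\log s+c_*$.
\end{proof}

\subsection*{A Pohozaev identity and its remainder}

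Let $\nabla^mu$ denote the full tensor of derivatives of order $m$. For a smooth vector field $Y$ on $\overline\Omega$ put
$$Q_Y(u,v):=[\nabla^m,Y\cdot\nabla]u\cdot\nabla^mv+[\nabla^m,Y\cdot\nabla]v\cdot\nabla^mu-(\diver Y)\nabla^mu\cdot\nabla^mv,$$
where the brackets are commutators. By Leibniz's rule
\begin{equation}\label{Q}
|Q_Y(u,v)|\leq C\sum_{j=1}^m|\nabla^jY|\big(|\nabla^{m+1-j}u||\nabla^mv|+|\nabla^{m+1-j}v||\nabla^mu|\big).
\end{equation}
The following identity is of the classical Rellich--Pohozaev type.

\begin{lemma}\label{poho}
If $u=Gf$ and $v=Gg$ with $f,g\in L^\infty(\Omega)$, then
$$\int_\Omega(g\,Y\cdot\nabla u+f\,Y\cdot\nabla v)dx=-\int_{\de\Omega}Y\cdot\nu\,\de_\nu^mu\,\de_\nu^mv\,d\sigma+\int_\Omega Q_Y(u,v)dx.$$
\end{lemma}

\begin{proof}
On $\de\Omega$ we have $\nabla^mu=\de_\nu^mu\,\nu^{\otimes m}$. There the derivatives of $Y\cdot\nabla u$ of order less than $m-1$ vanish, and $\nabla^{m-1}(Y\cdot\nabla u)=Y\cdot\nu\,\de_\nu^mu\,\nu^{\otimes(m-1)}$. Integrating by parts $m$ times,
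$$\int_\Omega g\,Y\cdot\nabla u\,dx=\int_\Omega\nabla^m(Y\cdot\nabla u)\cdot\nabla^mv\,dx-\int_{\de\Omega}Y\cdot\nu\,\de_\nu^mu\,\de_\nu^mv\,d\sigma.$$
Add the same formula with $u$ and $v$ exchanged. The interior integrands on the right add up to $Q_Y(u,v)+\diver\big((\nabla^mu\cdot\nabla^mv)Y\big)$, and the divergence theorem gives the claim.
\end{proof}

The obvious bound for the remainder, by $C\|\nabla^mu\|_{L^2}^2$, is too weak for Theorem \ref{main}, since it diverges when a single bubble concentrates. The next lemma replaces it.

\begin{lemma}\label{error}
Let $X$ be a smooth vector field on $\overline\Omega$, let $0\leq f\in L^\infty(\Omega)$, and set $u=Gf$ and $w=\int_\Omega\kappa(\cdot,y)f(y)dy$. Then
$$\bigg|\int_\Omega Q_X(u,u)dx\bigg|\leq C(\Omega,X)\int_\Omega\frac{fw}{d^{1/2}}\,dx.$$
\end{lemma}

\begin{proof}
By Theorem \ref{green}, for $1\leq j\leq m$,
\begin{equation}\label{gx}
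|\nabla^jG_x(z)|\leq C|x-z|^{m-j}g_x(z),\qquad g_x(z):=\frac{d(x)^m}{|x-z|^m(|x-z|+d(x))^m}.
\end{equation}
So $q_X(x,y):=\int_\Omega Q_X(G_x,G_y)dz$ is continuous off the diagonal, with at most a logarithmic singularity, and by Fubini's theorem
$$\int_\Omega Q_X(u,u)dz=\iint q_X(x,y)f(x)f(y)dxdy.$$
It suffices to show that
\begin{equation}\label{q}
|q_X(x,y)|\leq C\kappa(x,y)\big(d(x)^{-\frac12}+d(y)^{-\frac12}\big).
\end{equation}

\step1 Let $|x-y|\geq d(x)/8$, so that $D(x,y)\leq C|x-y|$. By \eqref{Q} and \eqref{gx}, $|q_X|\leq C\int g_xg_y\,dz$. Where $|z-y|\geq|x-y|/2$ we have $g_y(z)\leq Cd(y)^mD(x,y)^{-2m}$, while
$$\int_\Omega g_x\,dz\leq Cd(x)^m(1+|\log d(x)|).$$
Elsewhere $|z-x|\geq|x-y|/2$, and we exchange the roles of $x$ and $y$. This proves \eqref{q} in the present case.

\step2 Let $0<|x-y|<d(x)/8$. Then $\kappa(x,y)\geq c$, and we show that $|q_X(x,y)|\leq C$. Set
$$Y(z):=\chi_{d(x)/4,x}(z)\big(X(z)-X(x)\big).$$
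This field is supported in $B_x$, and $|\nabla^jY|\leq Cd(x)^{1-j}$. The field $X-Y$ is constant on $B_{d(x)/4}(x)$. Hence \eqref{Q} and \eqref{gx} give
$$|q_{X-Y}(x,y)|\leq C\int_{|z-x|\geq d(x)/4}\frac{d(x)^{2m}}{|z-x|^{4m}}dz\leq C.$$
For $Y$ there is no boundary term in Lemma \ref{poho}. Applying that lemma to mollifications of $\delta_x$ and $\delta_y$, and passing to the limit, we find
$$q_Y(x,y)=Y(x)\cdot\nabla_xG(x,y)+Y(y)\cdot\nabla_yG(x,y).$$
This is bounded, because $Y(x)=0$, $|Y(y)|\leq C|x-y|$ and $|\nabla_yG|\leq C|x-y|^{-1}$. Since $q_X=q_{X-Y}+q_Y$, the proof is complete.
\end{proof}

\end{document}
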